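\documentclass[reprint,aps,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,enumitem}

\begin{document}

\title{Quantum Logic Spectroscopy of a Single Electron or Positron\\ with a Microwave-Switched Relativistic Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a quantum logic readout for an electron or positron in a Penning trap that needs no second particle, coupling wire, or magnetic bottle.
A detuned sideband drive shares the relativistic anharmonicity of the cyclotron motion with the axial motion, creating a switchable bottle hundreds of times stronger than the static relativistic one.
Two such pulses reverse the axial oscillation exactly when the cyclotron quantum number is odd.
At 6~T the gate takes 7.9~ms.
With a low-noise drive, the calculated readout error is 0.3\%, or 0.5\% without axial ground-state cooling.
The existing wire-mediated proposal takes 160~ms.
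We prove that any passive transfer through its circuit has an error of at least 3\% at that duration and needs about 1.9~s to match our error.
\end{abstract}

\maketitle

In quantum logic spectroscopy (QLS), a state that is hard to observe is mapped onto a system that is easy to observe \cite{Heinzen,Schmidt}.
Fan, Noguchi, and Taniguchi recently proposed QLS for an electron or positron \cite{FNT}, aiming to improve the $1.3\times10^{-13}$ measurement of the magnetic moment ($g$-factor) \cite{Fan2023}.
In their scheme, one cyclotron quantum is converted into an axial quantum and sent through a wire to a second electron in a strong magnetic bottle.
The exchange takes 160~ms, and the two 200~MHz axial frequencies must agree to about 1~Hz.
Both electrons must start in their axial ground states, and the wire adds thermal noise, with a quoted heating parameter of 0.098.
We know of no later work that improves on these figures.

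In this Letter, we show that the electron's own axial motion can serve as the logic system.
The coupling comes from special relativity, enhanced by a microwave drive that is on only during readout.
We derive a controlled-parity gate that acts on any axial state, find its minimum duration, and bound the readout error.
The error is a factor of 11 below the best that a passive 160~ms transfer through the circuit of Ref.~\cite{FNT} can achieve, and the gate is 20 times faster.
Everything applies equally to a positron.

A $g$-factor measurement requires detecting changes of the cyclotron number $n_c$ and of the spin label $s$, where $s=0$ ($1$) is the lower (upper) spin level.
The standard method uses a static gradient $B_2$, which shifts the axial frequency $\omega_z$ by a few hertz per quantum \cite{BG,Myers} but also broadens the lines being measured.
The fast phase-sensitive method of Devlin \emph{et al.}\ \cite{Devlin} also relies on such a gradient.
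Without $B_2$, relativity gives an axial shift of only $|\delta_\mathrm{rel}|=\hbar\omega_c\omega_z/2mc^2=2\pi\times0.14$~Hz at $B=6$~T.
Relativity has a much larger effect on the cyclotron levels themselves, which it shifts by $-\hbar K(n_c+s)^2/2$ \cite{BG}, with
\begin{equation}
K=\frac{\hbar\omega_c^2}{mc^2}=2\pi\times228.3~\mathrm{Hz}.
\label{eq:K}
\end{equation}
Relativistic shifts have been used to detect spin flips by selective cyclotron acceleration \cite{Mittleman} and to detect large cyclotron excitations \cite{Tseng}.
Neither method reads a single cyclotron quantum.

Our scheme borrows several known ideas.
These are sideband-dressed trap modes \cite{Cornell}, Kerr revivals \cite{Yurke}, quantum nondemolition (QND) counting through a cross-Kerr phase \cite{Imoto}, and parametric amplification before image-current detection \cite{Peng,Devlin}.
Kerr terms inherited through mode mixing, and dispersive shifts controlled by a drive, are familiar in superconducting circuits \cite{Nigg,Rosenblum}, where a drive-activated cross-Kerr parity check was recently demonstrated \cite{Copetudo}.
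To our knowledge, the dressed relativistic bottle and the gate built from it are new.

We first show that tuning the wire scheme cannot give the same gain.
Call a protocol passive if it is linear and creates no excitations.
This includes arbitrary time-dependent detunings, switching, and sideband swaps, but not squeezing.
The spectroscopy electron, with equivalent inductance $l$, couples to the resonator $(R_p,C_p)$ at a rate of at most $g_w=1/(2\sqrt{lC_p})$.
The resonator decays at $\kappa=1/(R_pC_p)$, and $\gamma_z=4g_w^2/\kappa=R_p/l$.

Follow the amplitudes of one quantum for a time $T$.
Let $r$ be their norm in the spectroscopy trap and $v$ the amplitude in the resonator.
Since $r(0)=1$ and $|\dot r|\le g_w|v|$, the Cauchy--Schwarz inequality bounds the resonator loss:
\begin{equation}
\kappa\int_0^T|v|^2dt\ge\frac{4[1-r(T)]^2}{\gamma_zT}.
\end{equation}
The fraction $\eta$ that reaches the logic trap therefore obeys
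\begin{equation}
1-\eta\ge\min_r\left[r^2+\frac{4(1-r)^2}{\gamma_zT}\right]=\frac{4}{4+\gamma_zT}.
\end{equation}
All other inputs are thermal, so they only add a random displacement that does not depend on the signal.
Before that displacement, the two possible logic states are $|0\rangle\langle0|$ and $\eta|1\rangle\langle1|+(1-\eta)|0\rangle\langle0|$, whose trace distance is $\eta$.
Any measurement in the logic trap thus has an error, averaged over the two inputs, of
\begin{equation}
\bar\epsilon_\mathrm{wire}\ge\frac{1-\eta}{2}\ge\frac{2}{4+\gamma_zT}.
\label{eq:wire}
\end{equation}
The values $R_p=500$~k$\Omega$ and $d_\mathrm{eff}=3$~mm of Ref.~\cite{FNT} give $l=m(2d_\mathrm{eff}/e)^2=1278$~H and $\gamma_z=391~\mathrm{s}^{-1}$.
The bound is then 3.0\% at $T=160$~ms, even at zero temperature.

To avoid this limit, we keep the quantum inside one trap and send only an amplified classical signal to the resonator.
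The sequence is as follows.
\begin{enumerate}[label=(\roman*)]
\item The axial motion is thermalized to an occupation $\bar n_z$ and decoupled from the resonator with a switch. Sideband cooling is optional.
\item The spectroscopy drive is applied, with all other drives off and $B_2=0$.
\item A short pulse at $\omega_z$ displaces the axial state by a real amplitude $\beta$, with $\beta^2$ of a few quanta. We call this oscillation the pointer.
\item Two chirped pulses near $\omega_c-\omega_z$ are applied, with opposite detunings. They take $\beta$ to $(-1)^{n_c}\beta$ and preserve $n_c$.
\item A drive at $2\omega_z$ amplifies the quadrature containing $\beta$ by a power gain $G$.
\item The resonator is reconnected. The sign of the decaying signal gives $n_c=0$ or 1.
\end{enumerate}

To analyze step (iv), let $a$ and $b$ be the cyclotron and axial lowering operators, and let $\omega_c$ be the nominal $0\to1$ frequency for $s=0$.
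A drive with instantaneous frequency $\omega_c-\omega_z-\Delta(t)$ gives the rotating-frame Hamiltonian ($\hbar=1$)
\begin{align}
H={}&\Delta\,a^\dagger a+\lambda(a^\dagger b+ab^\dagger)-\tfrac K2a^{\dagger2}a^2\nonumber\\
&+(\xi_c-sK)a^\dagger a+\xi_zb^\dagger b.
\label{eq:H}
\end{align}
Here $\lambda(t)$ is the sideband coupling, and $\xi_c$ and $\xi_z$ are unknown frequency offsets.
We choose
\begin{equation}
\Delta=\sigma\Omega(q-p),\qquad\lambda=\sigma\Omega\sqrt{pq},
\label{eq:drive}
\end{equation}
where $p=\sin^2\theta(t)$, $q=1-p$, and $K\ll\Omega\ll\omega_z$.
In each pulse $\theta$ rises smoothly from zero and returns to zero.
The two pulses have the same profile, with $\sigma=+1$ in the first and $\sigma=-1$ in the second.
Their total duration is $T$.

For either sign, the dressed modes are
\begin{equation}
A=\sqrt q\,a+\sqrt p\,b,\qquad B=\sqrt q\,b-\sqrt p\,a.
\end{equation}
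The first two terms of Eq.~\eqref{eq:H} equal $\sigma\Omega(qk-pn)$, where $k=A^\dagger A$ and $n=B^\dagger B$.
At the ends of each pulse, $k=n_c$ and $n=n_z$.
Substituting $a=\sqrt qA-\sqrt pB$ and $b=\sqrt pA+\sqrt qB$, we find that the part of the remaining terms that is diagonal in $|k,n\rangle$ is
\begin{align}
H_d&=-KD_k+(\xi_c-sK)(qk+pn)+\xi_z(pk+qn),\nonumber\\
D_k&=\tfrac12q^2k(k-1)+2pq\,kn+\tfrac12p^2n(n-1).
\label{eq:Hd}
\end{align}
The cross term is the switched bottle.
One cyclotron quantum lowers the pointer frequency by
\begin{equation}
\chi=2Kpq.
\end{equation}
Its maximum, $K/2=2\pi\times114$~Hz, exceeds $|\delta_\mathrm{rel}|$ by the factor $\omega_c/\omega_z=840$.
It is five times the shift produced by the 9000~T/m$^2$ logic trap of Ref.~\cite{FNT}.

The off-diagonal terms average away at large $\Omega$.
To prove this, note that $H$ conserves $M=k+n$, so we may work in one block of dimension $M+1$.
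In the moving basis $|k,n\rangle$ and the interaction picture of $\sigma\Omega(qk-pn)$, the Hamiltonian is
\begin{equation}
H_1=H_d+\sum_{j=\pm1,\pm2}O_j(t)\,e^{ij\sigma\Omega t}.
\end{equation}
The operator $O_j$ collects the terms that change $k$ by $j$, including a term proportional to $\dot\theta$ from the motion of the basis.
It is continuously differentiable and independent of $\sigma\Omega$.
Hence $S(t)=\int_0^t(H_1-H_d)dt'$ is $O(1/\Omega)$.
Let $U_1$ and $U_d$ be the propagators of $H_1$ and $H_d$.
Integrating $d(U_d^\dagger U_1)/dt=-iU_d^\dagger\dot SU_1$ by parts, as in Ref.~\cite{Burgarth}, gives
\begin{equation}
\|U_1-U_d\|\le\max_t\|S\|\Big[1+\int(\|H_1\|+\|H_d\|)dt\Big].
\label{eq:avg}
\end{equation}
The right side vanishes as $\Omega\to\infty$ in every block, so the evolution converges for every initial state.

The large phases $\int\sigma\Omega(qk-pn)dt$ cancel between the two pulses.
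Up to a phase that depends only on $n_c$ and $s$, the limiting gate is
\begin{equation}
U=\exp\Big\{i\Big[\tfrac\Theta2n_z(n_z-1)+(\Phi n_c+\Psi s-\phi)n_z\Big]\Big\}.
\label{eq:U}
\end{equation}
With $T_p=\int_0^Tp\,dt$ and $T_q=T-T_p$, the angles are
\begin{align}
\Theta&=K\int_0^Tp^2dt,&\Phi&=2K\int_0^Tpq\,dt,\nonumber\\
\Psi&=KT_p=\Theta+\Phi/2,&\phi&=\xi_cT_p+\xi_zT_q.
\label{eq:angles}
\end{align}

The $\Theta$ term is the price of the enhancement.
The pointer inherits an anharmonicity that would ordinarily scramble its phase.
However, $n_z(n_z-1)/2$ is an integer, so this term disappears at $\Theta=2\pi$.
We can impose $\Phi=\pi$ at the same time.
In cyclotron spectroscopy $s$ is known, and its term is removed by retuning the drive.
The result is
\begin{equation}
U=(-1)^{n_cn_z}e^{-i\phi n_z}.
\label{eq:gate}
\end{equation}
This QND gate reverses the pointer for odd $n_c$, whatever its amplitude and temperature.

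Any profile $p(t)$ that produces Eq.~\eqref{eq:gate} from Eq.~\eqref{eq:U} must have $\Theta\ge2\pi$ and $\Phi\ge\pi$.
The inequality $T_p^2\le T\int p^2dt$ then gives
\begin{equation}
T\ge\frac{(\Theta+\Phi/2)^2}{K\Theta}\ge\frac{25\pi}{8K}=6.84~\mathrm{ms}.
\end{equation}
The minimum is approached by short ramps and a plateau at $p=4/5$.

For a concrete pulse, let each of the four ramps last $\tau=0.5$~ms and follow $p=p_0h(u)^2$, where $h(u)=u-\sin(2\pi u)/2\pi$ and $u$ runs between 0 and 1.
Then $\int_0^1h^2du=0.3967$ and $\int_0^1h^4du=0.3122$.
For a total plateau time $T_0$, the conditions $\Psi=5\pi/2$ and $\Theta=2\pi$ read
\begin{align}
p_0(T_0+0.793~\mathrm{ms})&=5.475~\mathrm{ms},\nonumber\\
p_0^2(T_0+0.624~\mathrm{ms})&=4.380~\mathrm{ms}.
\end{align}
They give $p_0=0.821$, $T=7.88$~ms, $T_p=5.48$~ms, and $T_q=2.40$~ms.

A second choice reads the spin.
With $\Theta=\Phi=2\pi$ we have $\Psi=3\pi$, so $U=(-1)^{sn_z}e^{-i\phi n_z}$ for every $n_c$.
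The same ramps give $p_0=0.68$ and $T=10.9$~ms.
An anomaly transition can thus be detected without waiting for the cyclotron motion to decay, and the measurement can be repeated.

We now bound the error of the cyclotron readout.
Step (v) multiplies $x=(b+b^\dagger)/2$ by $\sqrt G$.
During step (vi), the electron deposits the energy $\hbar\omega_zGx^2$ in $R_p$.
Suppose the detector has white voltage noise of spectral density $4k_BT_NR_p$.
A matched filter of length $t_d$ then estimates $x$ with an added variance $\nu/4$, where
\begin{equation}
\nu=\frac{8k_BT_N}{\hbar\omega_zG\,(1-e^{-\gamma_zt_d})}.
\end{equation}
The values $T_N=1$~K, $G=10^4$, and $t_d=8$~ms give $\nu<0.1$, so a quantum-limited amplifier is not needed.
Without dissipation, the estimate is Gaussian with mean $\pm\beta\cos\phi$ and variance $(2\bar n_z+1+\nu)/4$.
For $|\phi|<\pi/2$, its sign is wrong with probability
\begin{equation}
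\epsilon_0(\beta)=\frac12\,\mathrm{erfc}\left(\frac{\sqrt2\,\beta\cos\phi}{\sqrt{2\bar n_z+1+\nu}}\right).
\end{equation}

Dissipation during the gate is described by the jump operators $\sqrt{\gamma_c}\,a$, $\sqrt\Gamma\,b$, and $\sqrt\Gamma\,b^\dagger$.
Here $\gamma_c$ is the cyclotron decay rate and $\Gamma$ is the axial heating rate with the switch open.
The averaging used above splits each operator into its $A$ and $B$ parts, because the cross terms oscillate at $\Omega$.
The evolution without a jump is then $Ue^{-X/2}$, where
\begin{equation}
X=\gamma_c(kT_q+nT_p)+\Gamma(2kT_p+2nT_q+T).
\end{equation}
The probability of any jump is $1-\langle e^{-X}\rangle\le\langle X\rangle\equiv P$, in which $\langle n\rangle=N=\beta^2+\bar n_z$.

Write $\mu=\gamma_cT_p+2\Gamma T_q$.
The factor $e^{-\mu n/2}$ maps a displaced thermal state to another one, as is seen by expanding in coherent states.
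The new occupation is at most $\bar n_z$, and the new amplitude is
\begin{equation}
\frac{\beta e^{-\mu/2}}{1+\bar n_z(1-e^{-\mu})}\ge\beta e^{-\mu(\bar n_z+1/2)}\equiv\beta'.
\end{equation}
Counting every jump as a failure therefore gives $\epsilon\le\epsilon_0(\beta')+P$.

The largest part of $P$ is radiation by the pointer, $\gamma_cNT_p$, and only half of those jumps cause an error.
Let $\Theta(t)=K\int_0^tp^2dt'$.
Since $Bf(n)=f(n+1)B$, a single $B$ jump at time $t$ leaves a $t$-independent final state rotated by $\Theta(t)$.
The two pulses have the same profile, so jumps at $t$ and $t+T/2$ are equally likely, up to a relative correction $O(\mu)$.
Their rotations differ by exactly $\pi$, so their error probabilities sum to one.
For an initial $n_c=k$, we obtain
\begin{align}
\epsilon_k\le{}&\epsilon_0(\beta')+\gamma_c\left(\tfrac12NT_p+kT_q\right)\nonumber\\
&+\Gamma(2kT_p+2NT_q+T)+O(P^2).
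\label{eq:error}
\end{align}
The thermal noise of the resonator, which limits the wire exchange, now enters only through the initial state and the final classical detection.

For numerical values, we keep $B=6$~T, $\omega_z=2\pi\times200$~MHz, and the 10~mK resonator ($\bar n_z=0.6$) of Ref.~\cite{FNT}.
The electric-field noise model of that work gives $S_E=2.3\times10^{-19}~\mathrm{V^2m^{-2}Hz^{-1}}$ at 3~mm, so $\Gamma=e^2S_E/4m\hbar\omega_z=0.012~\mathrm{s}^{-1}$.
As in that work, we take the open switch to be ideal.
We use $\gamma_c=0.2~\mathrm{s}^{-1}$, which is the free-space rate inhibited 70-fold, comparable to Ref.~\cite{Fan2023}.
Averaging Eq.~\eqref{eq:error} over $k=0,1$ gives
\begin{equation}
\bar\epsilon\le\epsilon_0(\beta')+(4.0+6.05N)\times10^{-4},
\label{eq:numbers}
\end{equation}
apart from an $O(P^2)$ term below $10^{-4}$.

\begin{table}[t]
\caption{Mean readout error from Eq.~\eqref{eq:numbers}, for the 7.9~ms gate with $\nu=0.1$ and a noiseless drive. The last row covers simultaneous offsets $|\xi_c|\le10^{-10}\omega_c$ and $|\xi_z|\le2\pi\times20$~Hz.}
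\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\bar n_z$ & $|\phi|$ & $\beta^2$ & $\epsilon_0$ & bound on $\bar\epsilon$\\
\hline
0 & 0 & 3 & $4.8\times10^{-4}$ & 0.27\%\\
0.6 & 0 & 6 & $6.3\times10^{-4}$ & 0.51\%\\
0 & $\le0.9$ & 7 & $8.6\times10^{-4}$ & 0.55\%
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the results.
The first row assumes ground-state cooling, as Ref.~\cite{FNT} does.
By Eq.~\eqref{eq:wire}, a passive wire transfer needs about 1.9~s to reach this error, and its error at 7.9~ms is at least 28\%.
The second row shows that ground-state cooling can be omitted.
The third shows that a 20~Hz axial offset is tolerated.
The same mismatch between two traps would limit the resonant exchange of Ref.~\cite{FNT}, with rate $\omega_\mathrm{ex}=9.8~\mathrm{s}^{-1}$, to a probability $\omega_\mathrm{ex}^2/(\omega_\mathrm{ex}^2+\xi_z^2/4)=2.4\%$.
Our readout, including detection, takes about 16~ms.
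Another 40~ms of damping restores the thermal axial state.

Equations~\eqref{eq:U} and \eqref{eq:error} hold in the limit of large $\Omega$.
The bound~\eqref{eq:avg} is too crude at practical drive strengths, so the following corrections are perturbative estimates.
We take $\Omega=2\pi\times30$~kHz.
For a standing wave of amplitude $E$ with a node at the electron, $\lambda=eE\omega_cr_0z_0/2\hbar c$, where $r_0=7.4$~nm and $z_0=215$~nm are the zero-point lengths.
The peak coupling $\Omega/2$ requires $E=22$~V/m.

The ramps transfer a quantum between $A$ and $B$ with amplitude $\int\dot\theta e^{i\Omega t}dt$.
Three integrations by parts leave the jumps of $d^3\theta/dt^3$ at the ends of the ramps.
Adding their magnitudes gives
\begin{equation}
\frac{16\pi^2\sqrt{p_0}\,[1+(1-p_0)^{-1/2}]}{(\Omega\tau)^3}=6\times10^{-4}.
\end{equation}
With the Bose factor $(2k+1)N+k$, the transition probability is below $10^{-5}$.

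The off-diagonal Kerr terms also shift the levels.
The elements of $a^{\dagger2}a^2/2$ from $|k,n\rangle$ to $|k+1,n-1\rangle$ and $|k+2,n-2\rangle$ are $-u_k$ and $w_k$, with
\begin{align}
u_k&=\sqrt{pq(k+1)n}\,[qk+p(n-1)],\nonumber\\
w_k&=\tfrac12pq\sqrt{(k+1)(k+2)n(n-1)},
\end{align}
where $n=M-k$.
All second-order shifts are proportional to $\sigma/\Omega$ and cancel between the pulses.
For $k=0$, the third-order shift at fixed $M$ is
\begin{align}
&-\frac{K^3}{\Omega^2}\Big[u_0^2(D_1-D_0)+\tfrac14w_0^2(D_2-D_0)+u_0u_1w_0\Big]\nonumber\\
&\qquad\simeq\frac{K^3}{\Omega^2}\,p^4q(p-3q)\,n^4,
\end{align}
and $k=1$ has the same leading term.
Its derivative with respect to $n$, multiplied by $T$, gives a pointer rotation of about $6\times10^{-5}n^3$~rad.
This is 0.02~rad at $n=7$.
It reaches $\pi/2$ only near $n=30$, beyond which the states in Table~\ref{tab} have a weight below $10^{-4}$.
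The third-order terms containing $\dot\theta$, the static relativistic bottle, and a quartic trap anharmonicity are at most quadratic in $k$ and $n$.
They shift $\Theta$, $\Phi$, and $\phi$ slightly and are absorbed by calibrating $p_0$, $T$, and the detection phase.

The scheme has three requirements that the wire exchange does not have.
First, the cyclotron frequency must be predictable during the gate.
The stability $\Delta B/B\sim10^{-10}$ assumed in Ref.~\cite{FNT} gives $\phi=0.58$, but an offset of $2.7\times10^{-10}$ would remove the contrast.
Slow drifts can be tracked by running the gate with $n_c=0$ and amplifying the other quadrature.
For $\beta^2=3$, this measures $\phi$ to 0.3~rad per shot, equivalent to $5\times10^{-11}$ of $\omega_c$.

Second, the drive must be quiet.
The pointer's linear frequency shift, $[\Delta-\sigma(\Delta^2+4\lambda^2)^{1/2}]/2$, changes by $-2\sigma\Omega pq$ per unit of $\ln\lambda$.
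A fractional amplitude difference between the two pulses therefore changes $\phi$ by $\pi\Omega/2K=206$ times that fraction.
Keeping this below 0.1~rad requires the ratio of the amplitudes to be reproducible to $5\times10^{-4}$.
A common amplitude error of 0.5\% changes $\Theta$ by about 0.015, which rotates the pointer by 0.1~rad at $n=7$.
Phase noise with single-sideband density $\mathcal L$ at the offset $\Omega$ transfers quanta between $A$ and $B$ with probability
\begin{equation}
[(2k+1)N+k]\,\mathcal L\int\lambda^2dt=[(2k+1)N+k]\,\frac{\pi\Omega^2\mathcal L}{2K}.
\end{equation}
Averaged over $k$, this is below $6\times10^{-4}$ for all rows of Table~\ref{tab} at $-120$~dBc/Hz.
At $-110$~dBc/Hz it would roughly double the listed bounds.

Third, the amplified motion reaches about 0.1~mm, and its anharmonic frequency shift should be small compared with $\gamma_z=2\pi\times62$~Hz.
This calls for a compensated trap.
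The spherical trap recently demonstrated by Fang and Fan \cite{Fang} is a suitable geometry.
It combines compensation with a sparse microwave spectrum, and free decays from 0.15~mm have been recorded in it.

For the $g$-factor measurement, the benefit is a fast readout of both quantum numbers with no applied gradient during spectroscopy.
The dressing and the pointer are both absent in step (ii), so neither shifts the measured lines.
Removing the ferromagnetic ring also removes its linear gradient, which converts a displacement between an electron and a positron into an error in their charge-to-mass comparison.
The scheme does not reduce the microwave cavity shift, and we do not project a new total uncertainty for $g$.
Nor does it extend to protons, since $K\propto B^2/m^3$.

In conclusion, a sideband drive turns the relativistic anharmonicity of one electron or positron into a strong, switchable bottle.
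Timing the pointer's Kerr revival to coincide with a conditional phase of $\pi$ gives a QND parity gate in 7.9~ms.
Its calculated error of 0.3--0.6\% lies well below the 3\% limit for a passive 160~ms transfer through the previously proposed circuit, and it requires only one trap and one particle.

\end{document}
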